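\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A foliation of $T^2$ with all leaves but two dense in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note determines how many leaves of a singular foliation of the torus can have dense lifts to the universal covering.

\begin{theorem}\label{main}
There is a $C^\infty$ measured foliation of $T^2$ with three singular points, two thorns and a saddle, which has the following properties.

{\rm (a)} Every leaf other than the separatrices of the two thorns has dense lifts. So does each half of such a leaf, unless that half ends at the saddle.

{\rm (b)} The lifts of the two exceptional leaves are rays tending to infinity.

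{\rm (c)} The lifted foliation is ergodic: every measurable union of its leaves is null or conull.
\end{theorem}

Leaves are always taken in the complement of the singular points. A thorn has one separatrix and a saddle has four. In particular, every regular leaf in Theorem \ref{main} is dense in the plane in both directions. Neither the number of exceptional leaves nor the number of singular points can be lowered, whatever singularities are allowed.

\begin{theorem}\label{sharp}
Let $\Sigma\subset T^2$ be finite, and consider any $C^1$ foliation of $T^2\setminus\Sigma$.

{\rm (a)} At least two leaves have lifts that are not dense.

{\rm (b)} If some leaf has a dense lift, then $\Sigma$ has at least three points.
\end{theorem}

{\bf The example.} Fold the flat torus $\R^2/(\Z(3,0)+\Z(\sqrt{15},1))$ along a horizontal segment of length $5-\sqrt{15}$, and take the vertical foliation.

The proof rests on a self-similarity of this foliation which acts on the homology of the torus by a nontrivial unipotent matrix. Such a matrix preserves one coordinate. We arrange that the two thorns move in this coordinate with the largest and the smallest possible speed, and that nothing else does. Along any other leaf the invariant coordinate can then be changed in both directions. Opposite changes made at different scales cancel in this coordinate, but the shear turns them into an arbitrary change of the other one.

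{\bf Remarks.} The subject goes back to the work of Weil and Anosov on the deviation of lifted leaves from straight lines. Panov \cite{P} folded a flat torus to obtain a foliation with three singular points in which the separatrix of a thorn has dense lifts. His theorem has to be read as a statement about a particular leaf, since by Theorem \ref{sharp} it cannot hold for all leaves. Boyland \cite{Bo} and Johnson and Schmoll \cite{JS} related the existence of dense lifted leaves of a pseudo-Anosov foliation to the action on homology. Artigiani \cite{Ar} and Fr\c{a}czek and Schmoll \cite{FS2} found folded tori with ergodic lifted foliations, so that almost every leaf is dense. We know of no earlier example in which the exceptional leaves were shown to form even a countable set.

We take folding and the use of a self-similarity from \cite{P}. Our coding is a twisted skew product of the kind used in \cite{Bo}. Extremal orbits play a similar role for horocycles in $\Z$-covers, see \cite{FLM}. The proof of Theorem \ref{sharp}(a) begins with a version of Besicovitch's argument that cylinder transformations are not minimal \cite{Be}. For half translation tori, Theorem \ref{sharp}(b) also follows from \cite{MS}.

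\section{Construction of the foliation}

{\bf The folded torus.} Put
$$\mu=4-\sqrt{15}=0.127\ldots,\qquad \mu^2=8\mu-1 .$$
Let $\Lambda$ be the lattice with basis $e_1=(2+\mu,-1)$, $e_2=(\mu-1,-1)$. It is also generated by $(3,0)$ and $(\sqrt{15},1)$. Cut the plane along the slit $[0,1+\mu]\times\{0\}$ and along all its $\Lambda$-translates. Glue each shore of each cut to itself by the reflection in its midpoint. We get a plane $\tilde T$, which is the universal covering of the torus $T=\tilde T/\Lambda$.

The vertical lines define a smooth foliation of $T$ with transverse measure $|dx|$. The midpoints of the two shores are thorns, and the ends of the slit are glued into one saddle.

{\bf Tiles.} Let $R=[0,3]\times[0,\frac12]$ and
$$I_a=[0,1+\mu],\qquad I_b=[1+\mu,2],\qquad I_c=[2,3].$$
We divide the horizontal sides of $R$ into four {\it gates}. The reflection of gate $i$ in its midpoint acts on the abscissa by the map $r_i$:
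$$\begin{array}{c|cccc}
i&0&1&2&3\\ \hline
\mbox{gate}&I_a\times\{0\}&(I_a\cup I_b)\times\{\frac12\}&(I_b\cup I_c)\times\{0\}&I_c\times\{\frac12\}\\[2pt]
r_i(t)&1+\mu-t&2-t&4+\mu-t&5-t
\end{array}$$
Let $z$ be the radius vector from the point $(1,\frac12)$. Write $(\pm;m,n)$ for the map $z\mapsto\pm z+me_1+ne_2$. These maps form a group $G$. It preserves the family of slits, and the {\it tiles} $gR$, $g\in G$, tile the plane. The half-turns about the midpoints of gates $1,2,3$ are
$$s_1=(-;0,0),\qquad s_2=(-;1,0),\qquad s_3=(-;1,-1).$$
Gate $0$ is a shore of a slit, and we put $s_0={\rm id}$. Carry the gates and the abscissa from $R$ to $gR$ by $g$. Then a leaf leaving $gR$ through gate $i$ at abscissa $t$ enters $gs_iR$ through gate $i$ at abscissa $r_i(t)$.

{\bf Steps and tracks.} To treat separatrices like other leaves, we replace each abscissa $t$ by two points $t-0$ and $t+0$. An interval $[t,t']$ now runs from $t+0$ to $t'-0$, so intervals with a common end become disjoint.

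A {\it step} is a pair $x=(g,t)$ with $g=(\sigma;m,n)\in G$ and $t\in[0,3]$. It stands for the segment $g(\{t\}\times[0,\frac12])$ with a chosen side. Its {\it position} is $p(x)=(m,n)$. Its {\it type} is $a^\sigma$, $b^\sigma$ or $c^\sigma$, according to the interval containing $t$. A step meets two gates, and through gate $i$ it has the neighbour $(gs_i,r_i(t))$. A maximal chain of neighbours is called a {\it track}.

\begin{lemma}\label{connections}
No leaf is closed, and no leaf has both ends at singular points.
\end{lemma}

Proof. Modulo $3$ we have $r_0=r_2$ and $r_1=r_3$. So a track which leaves an even gate at abscissa $t$ arrives at even gates at the abscissae $2-t+k(1-\mu)$ modulo $3$, $k=0,1,\dots$. These are distinct, since $\mu$ is irrational. The singular points lie on even gates, at abscissae $0$, $\frac{1+\mu}2$, $1+\mu$ modulo $3$. Suppose $t+t'\equiv2+k(1-\mu)$ for two such values. Comparing the coefficients of $\mu$ gives $k=t=t'=0$, and then $0\equiv2$, which is false. \hfill$\square$

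\medskip
Thus every track is infinite in both directions. It follows a regular leaf, or two adjacent separatrices of a saddle, or the two sides of the separatrix of a thorn. In the last case we call it a {\it thorn track}.

{\bf The self-similarity.} Put $A(m,n)=(m,n+m)$, and let $\alpha$ be the automorphism $(\sigma;v)\mapsto(\sigma;Av)$ of $G$. To a step $(g,t)$ we assign the sequence of steps
$$\Phi(g,t)=\bigl(\alpha(g)\gamma_j,\ \psi_j(t)\bigr)_j,\qquad
j=\left\{\begin{array}{ll}1,\dots,7&\mbox{if }t\in I_a,\\ 1,\dots,10&\mbox{if }t\in I_b,\\ 4,\dots,10&\mbox{if }t\in I_c,\end{array}\right.$$
given by the table below. The fourth column is the image under $\psi_j$ of the set of those $t$ for which row $j$ is used.
$$\begin{array}{c|c|l|l|c}
j&\gamma_j&\psi_j(t)&\mbox{image}&\mbox{gate}\\ \hline
1&(-;0,0)&1-\mu+\mu t&[1-\mu,\,1+\mu]\subset I_a&0\\
2&(-;0,0)&2\mu-\mu t&[0,\,2\mu]\subset I_a&1\\
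3&(+;0,0)&2-2\mu+\mu t&[2-2\mu,\,2]\subset I_b&2\\
4&(-;1,0)&2+3\mu-\mu t&[2,\,2+3\mu]\subset I_c&3\\
5&(+;0,1)&3-3\mu+\mu t&[3-3\mu,\,3]\subset I_c&2\\
6&(-;1,1)&1+4\mu-\mu t&[1+\mu,\,1+4\mu]\subset I_b&1\\
7&(+;1,1)&1-4\mu+\mu t&[1-4\mu,\,1-\mu]\subset I_a&0\\
8&(+;1,1)&5\mu-\mu t&[2\mu,\,1-4\mu]\subset I_a&1\\
9&(-;1,1)&2-5\mu+\mu t&[1+4\mu,\,2-2\mu]\subset I_b&2\\
10&(+;0,1)&2+6\mu-\mu t&[2+3\mu,\,3-3\mu]\subset I_c&
\end{array}$$
We found the table from the braid $\sigma_1\sigma_2^{-2}\sigma_1\sigma_3$, a product of twists in the style of Penner \cite{Pe}. All that we need about it is checked directly.

\begin{lemma}\label{subst}
Each $\Phi(x)$ is a chain of neighbours. When $x$ runs along a track, these chains fit end to end and form a track. Every step lies in $\Phi(x)$ for exactly one $x$, and in exactly one row.
\end{lemma}

Proof. If $i$ is the gate listed in row $j$, then $\gamma_{j+1}=\gamma_js_i$ and $\psi_{j+1}=r_i\psi_j$. This proves the first statement.

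To gate $i$ of $x$ we attach the end row $j$ of $\Phi(x)$, whose unused gate is $i'$, by the rule
$$(i,j,i')=(0,7,0),\quad(1,1,1),\quad(2,10,3),\quad(3,4,2).$$
The second statement follows from the identities
$$\alpha(s_i)\gamma_j=\gamma_js_{i'},\qquad \psi_jr_i=r_{i'}\psi_j .$$
In the four cases both sides of the first identity equal $(+;1,1)$, ${\rm id}$, $(-;1,0)$, ${\rm id}$. The second holds because $\psi_j(t)+\psi_j(r_it)$ equals, respectively,
$$2-7\mu+\mu^2=1+\mu,\qquad 2,\qquad 4+8\mu-\mu^2=5,\qquad 4+\mu .$$
Finally, the ten images, taken in the order $2,8,7,1,6,9,3,4,10,5$, partition $[0,3]$. Since $\alpha$ is bijective, the last statement follows. \hfill$\square$

\section{Proof of Theorem \ref{main}}

{\bf Addresses.} Consider the directed graph whose vertices are the six types. From a type with sign $\sigma$ draw one arrow for each row $j$ used for it, leading to the type of the step in that row. If $\gamma_j=(\pm;v_j)$, this arrow $\eps$ has the {\it label} $v(\eps)=\sigma v_j$. Its {\it weight} is the first coordinate of the label, so it is $-1$, $0$ or $1$. The weight of a path is the sum of the weights of its arrows. The symmetry $(g,t)\mapsto(s_1g,t)$ commutes with $\Phi$ and reverses all signs, labels and positions.

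By Lemma \ref{subst} a step $x=x_0$ has unique {\it ancestors} $x_1,x_2,\dots$ with $x_k\in\Phi(x_{k+1})$. Let $\eps_k$ be the corresponding arrow from the type of $x_{k+1}$ to the type of $x_k$. We call the path $\dots\eps_2\eps_1\eps_0$ the {\it address} of $x$, and $k$ the {\it level} of $\eps_k$. We have
\begin{equation}\label{pos}
p(x)=A^Np(x_N)+\sum_{k<N}A^kv(\eps_k),\qquad A^k(m,n)=(m,n+km).
\end{equation}
The {\it block} $\Phi^N(x_N)$ is a piece of the track of $x$ with between $7^N$ and $10^N$ steps. These steps correspond bijectively to the paths of length $N$ starting at the type of $x_N$. If two steps have the same position and the same arrows below level $N\ge1$, then they lie in one tile and their abscissae differ by at most $3\mu^N$.

A {\it window} is a finite interval of levels. A {\it move} changes the arrows in a window in such a way that the address remains a path. For large $N$ the new arrows $\eps'_k$ determine a step $x'\in\Phi^N(x_N)$, which does not depend on $N$. The {\it shift} of the move is
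$$p(x')-p(x)=\sum_k A^k\bigl(v(\eps'_k)-v(\eps_k)\bigr).$$
Moves in disjoint windows can be made together, and their shifts add up.

Row $7$ gives loops $\pi_\pm$ at $a^\pm$ with labels $\pm(1,1)$. Rows $3$ and $7$ give a closed path $\omega:a^+\to b^+\to a^+$ with labels $(0,0)$, $(1,1)$. Replacing $\pi_+^2$ by $\omega$ at the levels $l+1,l$ is a move with shift
\begin{equation}\label{omega}
(-1,\,-l-2).
\end{equation}

\begin{lemma}\label{graph}
{\rm (i)} Any vertex is joined to any vertex by a path of length $2$.

{\rm (ii)} If three consecutive arrows have weight $1$, the middle one is $\pi_+$. If they have weight $-1$, the middle one is $\pi_-$.

{\rm (iii)} If $h\in\Z$ and $|h|\le L-20$, any vertex is joined to any vertex by a path of length $L$ and weight $h$ which contains $\pi_+^3$.
\end{lemma}

Proof. (i) Row $7$ leads from any vertex to $a^+$ or $a^-$. From each of these, rows $1,\dots,7$ lead to all six vertices.

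(ii) An arrow of weight $1$ starts at a vertex with sign $+$ and ends at $a^+$, $b^-$ or $c^-$. So the middle arrow goes from $a^+$ to $a^+$, and the only such arrow is $\pi_+$. The other case is symmetric.

(iii) Go to $a^+$ in two arrows, follow $\pi_+^i$, go to $a^-$ by row $1$, follow $\pi_-^j$, and finish in two arrows. Here $i+j=L-5$. The weight is $i-j+w$, where $|w|\le4$ and $w$ does not depend on $i,j$. Choose $i,j$ so that it equals $h$ or $h+1$. The bound on $h$ gives $i,j\ge5$. If the weight is $h+1$, replace the first two loops $\pi_+$ by $\omega$. \hfill$\square$

\medskip
{\bf The two exceptional leaves.}

\begin{lemma}\label{thorn}
If all arrows of sufficiently high level in the address of $x$ equal $\pi_+$, or all equal $\pi_-$, then $x$ is on a thorn track. The separatrix of each thorn of $\tilde T$ tends to infinity.
\end{lemma}

Proof. The fixed point of $\psi_7$ is $\frac{1+\mu}2$. So the steps with constant address $\pi_\pm$ are exactly the steps that end at a thorn. If $x_N$ is such a step, then $\Phi^N(x_N)$ contains another one. This proves the first statement.

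Let $x$ end at a thorn. By symmetry assume that its type is $a^+$. The blocks $\Phi^N(x_N)$ begin at this thorn and exhaust one side of its separatrix. Let $y$ be a step in one of them, with labels $(1-d_k,n_k)$. Then $d_k\ge0$, $n_k\le1$, and
$$p(y)-p(x)=\sum_k(-d_k,\ n_k-1-kd_k).$$
Suppose the highest arrow of $y$ different from $\pi_+$ has level $k\ge1$. By Lemma \ref{graph}(ii), $d_k>0$ or $d_{k-1}>0$. So the second coordinate of the sum is at most $1-k$. For each $k$ there are only finitely many such $y$. \hfill$\square$

\medskip
This proves part (b) of the theorem.

{\bf The other leaves.} Fix an oriented track which is not a thorn track. The steps that have a common ancestor with a given step form an increasing union of blocks, which is an infinite interval of the track. So there are at most two such classes. Fix a step $x$ so far along the track that every step after $x$ has a common ancestor with $x$. Thus every step after $x$ is obtained from $x$ by a move.

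Call an integer $q$ {\it admissible} if the address of $x$ has moves with shift $(0,q)$ whose windows begin at arbitrarily high levels. Call $q$ {\it forward} if these moves can be chosen to produce steps after $x$.

\begin{lemma}\label{central}
Every integer is admissible, and some integer is forward.
\end{lemma}

Proof. The admissible integers form a semigroup. By a {\it run} we mean a maximal sequence of consecutive arrows $\pi_+$, or of consecutive arrows $\pi_-$, in the address of $x$. All runs are finite by Lemma \ref{thorn}.

{\it Case 1: the runs have bounded length.} By Lemma \ref{graph}(ii), sequences of consecutive arrows of weight $1$, or of weight $-1$, also have bounded length. So there is $L$ such that every window of length $L$ has weight at most $L-22$ in absolute value. By Lemma \ref{graph}(iii) a move can change this weight by $\delta=\pm1$. If the window begins at level $k$, the shift is $(\delta,\delta k+r)$ with $|r|\le2L^2$.

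Fix $K>4L^2$, and use opposite values of $\delta$ in the windows beginning at $k$ and at $k+K$. The two choices of signs give shifts $(0,q)$ with $|q-K|\le4L^2$ and with $|q+K|\le4L^2$. Here $k$ is arbitrary and $q$ takes finitely many values. Hence some positive and some negative integer are admissible, and the semigroup is a group.

Next take one window and $\delta=1$. In the new path replace $\pi_+^3$ by $\omega\pi_+$ or by $\pi_+\omega$. By (\ref{omega}) the total shifts are $(0,q)$ and $(0,q+1)$, with $q$ bounded independently of $k$. So the group contains two consecutive integers and equals $\Z$.

Orient the track of $x_k$ by means of $\Phi^k$. The blocks $\Phi^k(x_k)$ cover all steps after $x$. Hence for infinitely many $k>L$ the step $x_k$ is not the last one in $\Phi(x_{k+1})$. For such $k$ replace $\eps_k$ by the arrow giving the next step. This changes the weight by at most $2$. By Lemma \ref{graph}(iii) we can replace the $L$ arrows below it so as to restore both the path and the total weight. This move produces a step after $x$ and has shift $(0,q)$ with $|q|\le2(L+1)^2$. One value of $q$ occurs infinitely often, and it is forward.

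{\it Case 2: there are arbitrarily long runs.} By symmetry we may take a sequence of runs of $\pi_+$ whose lengths tend to infinity. Their levels tend to infinity too.

We claim that a move can increase the weight of the window of length $27$ just below a run. If this weight is less than $19$, use Lemma \ref{graph}(i) to put $\pi_+^{23}$ in the middle of the window. Otherwise at most $8$ of its arrows have weight different from $1$. Then three consecutive arrows have weight $1$, so the window contains $\pi_+$. Between the run and the nearest such $\pi_+$ lies a nonempty closed path at $a^+$ without the arrow $\pi_+$. By Lemma \ref{graph}(ii) not all its arrows have weight $1$, and we replace it by a power of $\pi_+$. This proves the claim. The same holds for the window of length $27$ just above the run. Passing to a subsequence, we may assume that the paths in these two windows, and the moves chosen in them, are the same for all our runs.

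Let $k$ be the lowest level of a run. The move below it has shift $(d,dk+q_0)$, where $d\ge1$ and $q_0$ do not depend on the run. Fix $K\ge2d$. If the run is long enough, we can also make the moves (\ref{omega}) with $l=k+2i$ for $0\le i<d-1$, and with $l=k+K$. The total shift is
\begin{equation}\label{long}
(0,\ q_1-K),
\end{equation}
where $q_1$ depends neither on the run nor on $K$. So all sufficiently negative integers are admissible. Now do the same at the upper end of the run, placing the last copy of $\omega$ at distance $K$ below that end. This gives shifts $(0,q_2+K)$ for all large $K$, with $q_2$ constant. Hence the semigroup is $\Z$.

It remains to find a forward integer. Let $x'$ be produced by the move (\ref{long}) with $K=2d$, and put $N=k+2d+2$. Then $x'_N=x_N$ has type $a^+$. In $\Phi(x_N)$ the step $x'_{N-1}$ is in row $3$. The step $x_{N-1}$ is in row $7$, which is the end attached to gate $0$.

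Let $w$ be the neighbour of $x_N$ through gate $0$. It has the same type and position as $x_N$. So $\Phi^N(w)$ contains a step $x''$ with the same arrows below level $N$ as $x$, and $p(x'')=p(x)$. The three blocks
$$\Phi^N(w),\qquad \Phi^{N-1}(x_{N-1}),\qquad \Phi^{N-1}(x'_{N-1})$$
lie on the track in this order or in the opposite one. So either $x'$ or $x''$ comes after $x$. If $x''$ does, it has a common ancestor with $x$, and so it is produced by a move at levels $\ge N$ with zero shift. Since this applies to all our long runs, $q_1-2d$ or $0$ is forward. \hfill$\square$

\medskip
{\bf Density.} Let $y$ be any step, let $N\ge1$, and let $q$ be a forward integer. We make four moves on the address of $x$, in disjoint and successively higher windows.

First, use Lemma \ref{graph}(i) to make the arrows below level $N$ equal to those of $y$.

Second, make the first coordinate of the position equal to that of $p(y)$. To see that this is possible, note that by Lemmas \ref{graph}(ii) and \ref{thorn} infinitely many arrows of $x$ have weight different from $1$, and infinitely many have weight different from $-1$. So if $h$ is the weight of a window of length $L$ with fixed lowest level, then $L-|h|\to\infty$ as $L\to\infty$. By Lemma \ref{graph}(iii) the weight can be changed by any given integer.

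Third, use Lemma \ref{central} to make the position equal to $p(y)-(0,q)$.

Fourth, make a move with shift $(0,q)$ which by itself produces a step $x'$ after $x$. Let its window begin at level $M$.

The four moves together produce a step $y'\in\Phi^M(x'_M)$. This block is different from $\Phi^M(x_M)$, because $x'\ne x$ while their arrows below level $M$ agree. So the whole block lies after $x$. The step $y'$ has the same position as $y$ and the same arrows below level $N$. Hence it lies in the tile of $y$, within $3\mu^N$ of $y$.

Thus the half of the track after $x$ is dense in $\tilde T$. The orientation was arbitrary, and $x$ can be taken arbitrarily far along the track. Every half-leaf in part (a) contains such a half of a track, so (a) is proved.

{\bf Ergodicity.} Let $B$ be a measurable union of leaves. We view it as a set of steps, with the measure $dt$ in each tile. For any step $x$ let $C_N(x)$ be the set of steps with the same position and the same arrows below level $N$. It is an interval containing $x$, of length between $\mu^N/2$ and $2\mu^N$.

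Let $x$ and $y$ be density points of $B$ and of its complement, and fix $L$. For large $N$ the following is impossible:
\begin{quote}
$(*)$ some block $\Phi^L(w)$ contains a step with the type and position of $x_N$, and a step with the type and position of $y_N$.
\end{quote}
Indeed, let $w$ run over all steps of its type and position. The blocks $\Phi^{N+L}(w)$ then join a subinterval of $C_N(x)$ isometrically to a subinterval of $C_N(y)$, of length at least $\mu^{N+L}/2$. The set $B$ has the same measure in both subintervals. But its proportions in $C_N(x)$ and $C_N(y)$ tend to $1$ and $0$.

Suppose $B$ is not invariant under $e_2$ modulo null sets. Then we can take $y=x\pm e_2$, so that $y_N=x_N\pm e_2$. Continue the paths $\omega\pi_+$ and $\pi_+\omega$ by two common arrows to the type of $x_N$. By (\ref{omega}) they give steps whose positions differ by $e_2$. So $(*)$ holds with $L=5$ and a suitable $w$, a contradiction.

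Hence $B$ is invariant under $e_2$, and $(*)$ remains impossible when positions are compared modulo $e_2$. The same argument with $y=x\pm e_1$ and the paths $\omega$, $\pi_+^2$ now shows that $B$ is invariant under $e_1$. So $(*)$ is impossible even when positions are ignored. But then it holds with $L=2$ by Lemma \ref{graph}(i). Therefore $B$ or its complement is null. This proves (c). \hfill$\square$

\section{Proof of Theorem \ref{sharp}}

We may assume that some lifted leaf is dense, since otherwise there is nothing to prove. The limit set of one of its halves $\ell$ then has interior points. This set is closed and contains the leaf through each of its regular points. So it contains the dense leaf and is the whole plane. Thus every tail of $\ell$ is dense.

{\bf Two exceptional leaves.} Let $f$ be a nonzero linear function on $\R^2$. For every $n$ there is an arc of $\ell$ with $f<0$ at both ends and with $\max f>n$. Translate it by a deck transformation so that a point of maximum lies in a fixed bounded fundamental domain. A subsequence of these arcs converges, in the Hausdorff metric of the sphere $\R^2\cup\{\infty\}$, to a continuum $Z$. It contains $\infty$ and a finite point, and $f$ is bounded above on $Z\setminus\{\infty\}$.

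The ends of the arcs tend to $\infty$. Hence $Z$ contains the whole leaf through each of its regular points. Such points exist because $Z$ is uncountable. So {\it every linear function is bounded above on some lifted leaf}.

Suppose that only one leaf $\lambda$ has lifts which are not dense. Then every linear function is bounded above on its lifts, so they are bounded. The closure of a lift is compact and consists of singular points and of bounded leaves, which are again lifts of $\lambda$. Therefore $\lambda$ is closed in $T^2\setminus\Sigma$. It meets a transversal in a closed countable set, which has an isolated point. By holonomy $\lambda$ is properly embedded in $T^2\setminus\Sigma$. So it is a circle, or each of its ends converges to a point of $\Sigma$. In both cases its closure in $T^2$ is an embedded arc or circle.

If this closure is an essential circle, a lift of it separates the plane and misses $\ell$, which is impossible. Otherwise the preimage of $\lambda\cup\Sigma$ is a locally finite disjoint union of compact sets. It contains $Z\setminus\{\infty\}$, which contradicts the connectedness of $Z$. This proves (a).

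{\bf Three singular points.} Project $\ell$ to the torus, and mark one by one its crossings with a short transversal segment. At some stage two marked points adjacent on the segment are crossed in the same direction. Indeed, by density a new point eventually falls between two old ones, and if their directions differ it agrees with one of them. The arc of the leaf and the piece of the transversal between these two points form a simple closed curve. The usual small perturbation turns it into a simple closed transversal $\Gamma$.

The indices of the tangent line field at the points of $\Sigma$ add up to $0$. Inside a disc bounded by a transversal or by a leaf they add up to $1$.

Suppose $\Gamma$ bounds a disc. Then there are singular points both inside and outside it. If there were only one inside, the inward orientation of the leaves along $\Gamma$ would extend to the punctured disc. No leaf could then enter the disc and leave it, whereas the projection of $\ell$ does. So $\Sigma$ has at least three points.

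Suppose $\Gamma$ is essential, and cut the torus along it into an annulus. The lifts of $\Gamma$ divide the plane into strips, and $\ell$ visits each strip infinitely often. So $\ell$ turns back in both directions. Hence each boundary circle of the annulus is joined to itself by an arc of a leaf. These two arcs are disjoint and cut off disjoint half-discs. Doubling a half-disc along its transversal side shows that the indices in it add up to $\frac12$. The remaining indices add up to $-1$. So each of the three regions contains a point of $\Sigma$. \hfill$\square$

\medskip
{\bf Final remarks.} The foliation of \cite{P} has more than two exceptional leaves. Suppose it had only two. For each of them, the linear functions bounded above on its lifts form a convex cone, and the two cones cover the dual plane. Neither contains a line: the leaves are dense in the torus, so if one lifted leaf lay in a strip, all would. Hence the closures of the cones are opposite half-planes. Their common boundary is invariant under every automorphism of the foliation. This is impossible, because Panov's automorphism acts on homology as a quarter turn.

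In our example every leaf arc of large length $L$ has diameter of order $(\log L)^2$ in the plane. Indeed, such an arc contains a block, and is covered by two adjacent blocks, of levels comparable to $\log L$. By (\ref{pos}) a block of level $N$ has diameter $O(N^2)$. The paths ending in $\pi_+^{N-2}$ and $\pi_-^{N-2}$ show that this order is attained.

Theorem \ref{main} can also be stated for light rays. Centre an Eaton lens of diameter $5-\sqrt{15}$ at each point of the lattice $\Z(3,0)+\Z(\sqrt{15},1)$. These lenses are disjoint, and outside them vertical rays follow the leaves of our foliation, see \cite{FS1}. So every vertical ray that never hits a centre and is never tangent to a lens is dense in the complement of the lenses, both in the future and in the past.

\end{document}
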